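\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sol}{\mathbf{s}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Laurent solutions of the Markoff equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Markoff polynomials solve the equation $X^2+Y^2+Z^2=kXYZ$, where
$k=(x^2+y^2+z^2)/xyz$. Evans, Veselov and Winn conjectured that, up to signs,
there are no other solutions in integer Laurent polynomials. We show that the
solutions form infinitely many Vieta orbits, and we list all the orbits. It
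follows that the conjecture does hold for solutions with nonnegative
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{evw}, Evans, Veselov and Winn studied the equation
\begin{equation}\label{markoff}
X^2+Y^2+Z^2=kXYZ,\qquad k=\frac{x^2+y^2+z^2}{xyz},
\end{equation}
which reduces to Markoff's equation when $x=y=z=1$. Let
$R=\QQ[x^{\pm1},y^{\pm1},z^{\pm1}]$. By a \emph{solution} we mean a nonzero
triple $(X,Y,Z)\in R^3$ satisfying (\ref{markoff}). Two solutions are
\emph{equivalent} if they are connected by a sequence of permutations of the
entries, changes of sign of two entries, and Vieta involutions
$$(X,Y,Z)\longmapsto(X,\,Y,\,kXY-Z).$$
Starting from $(x,y,z)$ and making no change of sign, one obtains the triples
of \emph{Markoff polynomials}. These polynomials have nonnegative
coefficients, by work of Itsara, Musiker, Propp and Viana (see \cite{propp})
and of Gu\'eritaud \cite{gueritaud}.

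Markoff's theorem says that the nonzero integer solutions for $k=3$ form a
single equivalence class. Conjecture 2.1 of \cite{evw} asserts the same of
the solutions of (\ref{markoff}) with integer coefficients. It was proposed
as an analogue, for Laurent polynomials, of the strong approximation
conjecture of \cite{bgs}. We shall see that it is false, and determine the
true list of classes. Put
$$\tau=\frac{y^2-x^2-z^2}{xy},\qquad F_0=0,\quad F_1=1,\quad
F_{j+1}=\tau F_j+F_{j-1},$$
and for every odd integer $N\geq1$ define
$$\sol^x_N=\bigl(x,\ yF_N+xF_{N-1},\ zF_N\bigr).$$
Let $\sol^y_N$ and $\sol^z_N$ be obtained from $\sol^x_N$ by permuting the
variables $x,y,z$ cyclically. We prove

\begin{theorem}\label{main}
The triples $(x,y,z)$ and $\sol^x_N,\sol^y_N,\sol^z_N$ for $N=3,5,7,\dots$
are solutions, and every solution is equivalent to exactly one of them.
Moreover, a solution is equivalent to $(x,y,z)$ if and only if none of its
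entries has coefficients of both signs.
\end{theorem}

\noindent (The simplest counterexample to the conjecture is therefore
$\sol^x_3=(x,\ y+x\tau+y\tau^2,\ z+z\tau^2)$.) In particular, every solution
has integer coefficients, and the triples of Markoff polynomials are exactly
the solutions with nonnegative coefficients.

Two other conjectures of \cite{evw}, which concern the coefficients of Markoff
polynomials, are proved in \cite{dalinger,evans}; we know of no earlier result
on this one. Over a polynomial ring in one variable, the Markoff equation is
solved by descent on the degree \cite{ckv}. Over number rings with infinitely
many units there are often infinitely many orbits, as shown by Silverman
\cite{silverman} and Baragar \cite{baragar}. Our new solutions use Silverman's
idea of fixing one entry and multiplying by a relative unit in a quadratic
extension.

Most of the work lies in showing that nothing else occurs. A Laurent
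polynomial has a degree in every direction, and a Vieta involution may lower
one degree while raising another. Instead of using descent, we regard a
solution as a map from a torus to the Markoff cubic surface. The closest
rigidity theorems concern open embeddings of tori \cite[Corollary 5.6]{lutz}
and endomorphisms of smooth cubics of Markoff type \cite[Theorem B]{abboud}.
They do not apply here, because our maps need be neither injective nor proper.

\section{The triples $\sol^x_N$ are solutions}\label{pell}

Put $K=kx=(x^2+y^2+z^2)/yz$. Since
$K\pm2=\bigl(x^2+(y\pm z)^2\bigr)/yz$, the element $K^2-4$ is not a square,
and $R'=R[\lambda]/(\lambda^2-K\lambda+1)$ is a domain. A bar denotes the
involution of $R'$ over $R$ sending $\lambda$ to $\lambda^{-1}=K-\lambda$.

\begin{proposition}\label{unit}
For every odd $N\geq 1$, the triple $\sol^x_N$ is a solution. Every solution
of the form $(x,Y,Z)$ is equivalent to one of these.
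\end{proposition}

\begin{proof}
The triple $(x,Y,Z)$ is a solution if and only if $\nu=(Y-\lambda Z)/x$
satisfies $\nu\bar\nu=-1$. The element $\mu=(y-\lambda z)/x$ satisfies
$\mu\bar\mu=-1$ and $\mu+\bar\mu=\tau$, hence $\mu^N=F_N\mu+F_{N-1}$. For odd
$N$, the choice $\nu=\mu^N$ gives $\sol^x_N$.

Solving $x\mu=y-\lambda z$ and $-x/\mu=y-z/\lambda$, we find
$$y=\frac{x(\mu^2+\lambda^2)}{\mu(1-\lambda^2)},\qquad
z=\frac{x\lambda(\mu^2+1)}{\mu(1-\lambda^2)}.$$
So $x,\lambda,\mu$ are algebraically independent, and $R'$ lies in the ring
obtained from $\QQ[x,\lambda,\mu]$ by inverting the irreducible polynomials
$x$, $\lambda$, $\mu$, $\lambda\pm1$, $\mu^2+1$ and $\mu^2+\lambda^2$. Every
unit of $R'$ can therefore be written
$$\nu=U\,(\lambda-1)^f(\lambda+1)^g\lambda^a\mu^b$$
with $U$ a unit of $R$ and $f,g,a,b\in\ZZ$. Then
$\nu\bar\nu=(-1)^bU^2(2-K)^f(2+K)^g$. By unique factorization in $R$, the
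equation $\nu\bar\nu=-1$ forces $\nu=\pm\lambda^a\mu^b$ with $b$ odd. Finally,
replacing $\nu$ by $-\nu$, $\lambda\nu$ or $\bar\nu$ replaces $(Y,Z)$ by
$(-Y,-Z)$, $(Z,KZ-Y)$ or $(Y-KZ,-Z)$. These moves preserve the equivalence
class, and they reduce $\nu$ to $\mu^{|b|}$.
\end{proof}

It remains chiefly to show that every class contains a solution with an entry
equal to $x$, $y$ or $z$. In Section \ref{polygons} we bound the edges of
certain Newton polygons from above, by convex geometry. In Section
\ref{infinity} we bound them from below, by intersection theory. Section
\ref{classification} compares the two bounds, and Section \ref{fields}
discusses other fields of coefficients.

\section{A family of Newton polygons}\label{polygons}

Fix a solution $(X,Y,Z)$. A \emph{slope} is a primitive vector of $\ZZ^2$,
taken up to sign. For $\rho,\rho'\in\RR^2$ we write
$\langle\rho,\rho'\rangle=|\det(\rho,\rho')|$. Two slopes are \emph{neighbors}
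if $\langle\rho,\rho'\rangle=1$, and three mutual neighbors form a \emph{Farey
triangle}. There is a unique family of elements $t_\rho\in kR$, indexed by the
slopes, which takes the values $kX,kY,kZ$ on a chosen Farey triangle and
satisfies
\begin{equation}\label{edge}
t_{\rho+\rho'}+t_{\rho-\rho'}=t_\rho t_{\rho'}
\qquad\text{for all neighbors }\rho,\rho'.
\end{equation}
This is a Markoff map in the sense of Bowditch \cite{bowditch}. For the
solution $(x,y,z)$, the family $t_\rho/k$ is the formal Markoff map of
\cite{gueritaud}, where the Newton polygons are computed from this recursion.

The letters $A,B,C$ will always denote the values of $t$ on some Farey
triangle, in some order. Thus $(A/k,B/k,C/k)$ is equivalent to $(X,Y,Z)$, and
\begin{equation}\label{cubic}
A^2+B^2+C^2=ABC.
\end{equation}
A real point of the surface (\ref{cubic}) either is the origin or has all its
coordinates of modulus greater than $2$. Each orthant of $(\RR^*)^3$ is
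connected and Zariski dense, so
\begin{equation}\label{real}
\text{no $t_\rho$ has a zero in $(\RR^*)^3$.}
\end{equation}
Being a nonzero multiple of $k$, no $t_\rho$ is constant. Put
$\omega=\dlog(A/C)\wedge\dlog(B/C)$. Differentiating (\ref{cubic}) gives
\begin{equation}\label{jacobian}
dA\wedge dB=(AB-2C)\,\omega,
\end{equation}
together with the cyclic permutations of this identity.

\begin{lemma}\label{homogeneous}
The $t_\rho$ are homogeneous of degree $0$. There is a constant $c\neq0$ such
that $\omega=\pm c\,\dlog(x/z)\wedge\dlog(y/z)$ for every Farey triangle.
\end{lemma}

\begin{proof}
Consider the orders of $A,B,C$ along a prime divisor of $(\CC^*)^3$. If they
are equal, $\omega$ is regular there. If not, (\ref{cubic}) shows that the
least order occurs twice, say for $B$ and $C$. Then
$(B/C)^2+1=AB/C-(A/C)^2$ vanishes on the divisor, so $B/C$ restricts to a
nonzero constant, and again $\omega$ is regular. The coefficients of $\omega$
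in a basis of invariant $2$-forms are therefore Laurent polynomials. They are
also polynomials in logarithmic derivatives such as $x\partial_xA/A$, so they
have degree at most $0$ for every choice of weights on $x,y,z$. Hence they are
constant.

Suppose $\omega=0$. By (\ref{jacobian}), the map $(A,B,C)$ factors through a
smooth affine curve, which is rational by L\"uroth's theorem. If this curve
has at least two punctures, it has an invertible coordinate, which pulls back
to a monomial. All irreducible factors of $A$ are then binomials, contrary to
$k\mid A$. If the curve is the affine line, the $t_\rho$ become nonconstant
polynomials in one variable. Choose a triangle with the least sum of degrees,
say $\deg A\leq\deg B\leq\deg C$, and put $C'=AB-C$. From $\deg C'\geq\deg C$
and $CC'=A^2+B^2$ we get $\deg C=\deg C'=\deg B$. Since $AB=C+C'$, the
polynomial $A$ is constant, a contradiction.

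So $\omega\neq0$, and $(A,B,C)$ dominates the surface (\ref{cubic}). The
kernel of $\omega$ is spanned by an invariant vector field, which kills $A$ by
(\ref{jacobian}). The corresponding linear form vanishes on the Newton
polytope of $A$, of which the Newton triangle of $k$ is a Minkowski summand.
The field is thus a multiple of $x\partial_x+y\partial_y+z\partial_z$. This
gives the homogeneity and the form of $\omega$. By (\ref{jacobian}), a Vieta
involution only changes the sign of $\omega$.
\end{proof}

From now on, the $t_\rho$ are functions on the torus
$T=\{xyz\neq0\}\subset\PP^2$. Let $\Lambda\simeq\ZZ^2$ be its lattice of
exponents, let $\Delta_\rho$ be the Newton polygon of $t_\rho$, and let
$\Delta$ be that of $K$. The triangle $\Delta$ is a translate of twice a
unimodular triangle, and is a summand of every $\Delta_\rho$. For a linear
form $n$ on $\Lambda\otimes\RR$, let $w_\rho(n)$ be the maximum of $n$ on
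$\Delta_\rho$. We also write $w_A$ for $w_\rho$ when $A=t_\rho$.

Leading terms cannot cancel in a real sum of squares. So if
$w_A(n)\leq w_B(n)\leq w_C(n)$, then (\ref{cubic}) gives
\begin{equation}\label{tropical}
w_C(n)=w_A(n)+w_B(n).
\end{equation}
In particular all the $w_\rho$ are nonnegative. For generic $n$, let
$\alpha_A,\alpha_B,\alpha_C$ be the vertices where these maxima are attained.
By (\ref{tropical}), one of them is the sum of the other two. Comparing
leading terms in Lemma \ref{homogeneous} gives
$\det(\alpha_A-\alpha_C,\alpha_B-\alpha_C)=\pm c$. We may therefore take $c$
to be a positive integer, and, for any ordering of $A,B,C$,
\begin{equation}\label{det}
|\det(\alpha_A,\alpha_B)|=c.
\end{equation}

A \emph{direction} is a primitive element $n$ of the dual lattice of
$\Lambda$. Given $n$, choose monomial coordinates $(s,u)$ on $T$ whose
exponents are sent by $n$ to $0$ and $-1$. Then
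$$t_\rho=u^{-w_\rho(n)}\bigl(t_\rho^\circ(s)+O(u)\bigr),$$
and we call $t_\rho^\circ$ the \emph{face polynomial} of $t_\rho$ in the
direction $n$.

\begin{lemma}\label{direction}
For every direction $n$, there are a slope $\delta$, positive integers $e,m$
with $em=c$, and a polynomial $P\in\QQ[s]$ with $P(0)\neq0$, such that:
\begin{itemize}
\item $w_\rho(n)=e\langle\rho,\delta\rangle$ for all $\rho$;
\item $t_\rho^\circ$ is a monomial times $P^{\langle\rho,\delta\rangle}$ for
all $\rho\neq\delta$;
\item on some Farey triangle $(\delta,\rho_0,\rho_0+\delta)$, the values
$(A,B,C)$ satisfy $A^\circ=h+h^{-1}$ and $C^\circ=hB^\circ$, where
$h=h_0s^m$ and $h_0\in\QQ^*$.
\end{itemize}
Distinct directions have distinct slopes $\delta$.
\end{lemma}

\begin{proof}
Choose a triangle minimizing $w_A+w_B+w_C$ at $n$, ordered as in
(\ref{tropical}). The other root $C'=(A^2+B^2)/C$ has $w_{C'}=w_B-w_A$, so
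$w_A=0$ and $w_B=w_C=:e$. Let $\delta$ be the slope of $A$. We have $e>0$, by
(\ref{det}) applied to a generic form close to $n$. Then (\ref{cubic}) gives
$A^\circ=h+h^{-1}$ with $h=C^\circ/B^\circ$. So $h$ has neither zero nor pole
in $\CC^*$, and $h=h_0s^m$. After exchanging $B$ and $C$ if necessary,
$m\geq0$, and (\ref{det}) now reads $em=c$.

By (\ref{edge}), the leading term of $t_{\rho_0+j\delta}$ is
$u^{-e}h^jB^\circ$ for all $j\in\ZZ$. Take for $P$ a suitable monomial multiple
of $B^\circ$; the first two assertions then hold for the neighbors of $\delta$.
Any slope with $\langle\rho,\delta\rangle\geq2$ is a sum $\rho'+\rho''$ of two
neighbors, with $\det(\rho',\delta)$ and $\det(\rho'',\delta)$ both positive.
By induction on $\langle\rho,\delta\rangle$, the product dominates in
$t_\rho=t_{\rho'}t_{\rho''}-t_{\rho'-\rho''}$, and the two assertions follow
for $\rho$.

Finally, $n$ is the outer normal of an edge of $\Delta_\delta$ whose midpoint
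is $0$. A two-dimensional polygon has at most one such edge.
\end{proof}

A triangle as in Lemma \ref{direction} will be called \emph{adapted} to $n$.
We write $\delta(n)$, $e(n)$, $m(n)$ when the direction needs to be specified.
Define
$$\beta(n)=\frac{\deg P}{m}=\frac{e\deg P}{c},\qquad
M(\rho)=\sum_n\beta(n)\,\langle\rho,\delta(n)\rangle^2\quad(\rho\in\RR^2).$$
The sum is finite: if $\beta(n)>0$, then $n$ is normal to an edge of
$\Delta_\rho$ for all slopes $\rho$ but one.

Let $V$ denote the mixed area, normalized by $V(\Pi,\Pi)=2\Area(\Pi)$. Thus
$V(\Delta_\rho,\Delta_{\rho'})$ is the sum, over the edges of $\Delta_\rho$, of
the lattice length times the value of $w_{\rho'}$ at the outer normal. By Lemma
\ref{direction}, the edge in the direction $n$ has length
$\langle\rho,\delta(n)\rangle\deg P$, except that it has length $2m$ if
$\delta(n)=\rho$. This exception occurs for at most one $n$. Hence
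\begin{align}
2\Area(\Delta_\rho)&=c\,M(\rho),\label{area}\\
V(\Delta_\rho,\Delta_{\rho'})&\leq 2c\,\langle\rho,\rho'\rangle+
c\sum_n\beta(n)\langle\rho,\delta(n)\rangle\langle\rho',\delta(n)\rangle.
\label{mixed}
\end{align}
By (\ref{area}), at least two of the $\beta(n)$ are nonzero, so the quadratic
form $M$ is positive definite.

We shall use two classical facts on plane convex bodies \cite{schneider}.
Minkowski's inequality states that $V(\Pi,\Pi')^2\geq V(\Pi,\Pi)V(\Pi',\Pi')$.
The Blaschke--Santal\'o inequality states that the areas of a convex body
symmetric about $0$ and of its polar body have product at most $\pi^2$.

\begin{proposition}\label{upper}
One has $\det M<30.3$, and $\beta(n)\,M(\delta(n))\leq\pi^2$ for every
direction $n$.
\end{proposition}

\begin{proof}
By (\ref{area}), (\ref{mixed}) and Minkowski's inequality,
$$\sqrt{M(\rho)M(\rho')}\leq2\langle\rho,\rho'\rangle+
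\sum_n\beta(n)\langle\rho,\delta(n)\rangle\langle\rho',\delta(n)\rangle.$$
This extends to all $\rho,\rho'\in\RR^2$ by homogeneity and continuity. Define
a Euclidean norm by $M(\rho)=\sqrt{\det M}\,|\rho|^2$. Its area form is the
standard one, and taking the trace of $M$ gives
$\sum\beta(n)|\delta(n)|^2=2\sqrt{\det M}$. Average the inequality over all
orthonormal pairs $(\rho,\rho')$. Since $|\sin\cdot\cos|$ has mean $1/\pi$, we
obtain $\sqrt{\det M}\leq2+\frac2\pi\sqrt{\det M}$. So
$\det M\leq\bigl(2\pi/(\pi-2)\bigr)^2<30.3$.

Now fix $n$ and an adapted triangle. Write $(a_1,a_2)$ for the exponent of
$s^{a_1}u^{a_2}$ and $(b_1,b_2)$ for the dual coordinates, so that $n=(0,-1)$.
The polygon $\Delta_\delta$ lies in the half-plane $a_2\geq0$ and has base
$[-m,m]\times\{0\}$. Its polar is therefore of the form
$$\{w_A\leq1\}=\{|b_1|\leq1/m,\ b_2\leq\psi(b_1)\}$$
with $\psi$ piecewise linear. We claim that
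\begin{equation}\label{polar}
\int_{-1/m}^{1/m}\psi\ \geq\ \frac{\beta(n)}{2c}.
\end{equation}
On the set $\{w_A>0\}$, consider the continuous function
$g=(w_C^2-w_B^2-w_A^2)/2w_A$. By (\ref{tropical}) we have $|g|=w_B$. So by
(\ref{det}), the map $(w_A,g)$ is piecewise linear with Jacobian $\pm c$, and
$|dg|=c\,|b_1db_2-b_2db_1|$ on the curve $w_A=1$. Follow this curve
counterclockwise from $(1/m,-H)$ to $(-1/m,-H)$, where $H$ is large. The form
$b_1db_2-b_2db_1$ is positive along the way, with integral $2H/m+2\int\psi$.
If $j$ is the lowest exponent in $B^\circ$, then
\begin{align*}
w_B&=eH+(j+\deg P)/m,& w_C&=w_B+1&&\text{at the first end},\\
w_B&=eH-j/m,& w_C&=w_B-1&&\text{at the second end}.
\end{align*}
Thus $g=w_B$ at the first end and $g=-w_B$ at the second. The difference of
these values is $2eH+\beta(n)$, and it is at most $c\,(2H/m+2\int\psi)$. As
$c=em$, this proves (\ref{polar}).

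Let $[a^-,a^+]$ be the chord of $\Delta_\delta$ at height $a_2$, and
$2\ell(a_2)$ its length. For $0\leq b_1\leq1/m$ we have
$a^+b_1+a_2\psi(b_1)\leq1$ and $-a^-b_1+a_2\psi(-b_1)\leq1$. Averaging these
two inequalities shows that the set
$$\bigl\{|b_1|\leq1/m,\ |b_2|\leq\tfrac12(\psi(b_1)+\psi(-b_1))\bigr\}$$
lies in the polar of the convex hull of $\{|a_1|\leq\ell(|a_2|)\}$. The first
set has area at least $\beta(n)/c$ by (\ref{polar}). The second is symmetric
about $0$ and has area $cM(\delta)$ by (\ref{area}). We conclude by the
Blaschke--Santal\'o inequality.
\end{proof}

\section{Special points at infinity}\label{infinity}

To bound the $\beta(n)$ from below, we must find zeros of the polynomials $P$.
Let $n_x$ be the direction for which $(s,u)=(y/z,x/z)$, so that $w_\rho(n_x)$
is the order of the pole of $t_\rho$ along $x=0$. Define $n_y,n_z$ cyclically.
These are the outer normals of $\Delta$. In each of these three directions,
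the face polynomial of $K$ is a monomial times $s^2+1$, so
\begin{equation}\label{conicfaces}
s^2+1\ \text{ divides both $A^\circ$ and $P$}\qquad(n=n_x,n_y,n_z),
\end{equation}
where $A=t_{\delta(n)}$.

\begin{lemma}\label{odd}
The integer $c$ is odd. Hence $e$ and $m$ are odd for every direction.
\end{lemma}

\begin{proof}
For $n=n_x,n_y,n_z$, Statement (\ref{conicfaces}) gives $h(i)^2=-1$, that is
$(-1)^mh_0^2=-1$. So $m$ is odd in these directions. Take $A=t_{\delta(n_x)}$
and set $z=1$. As $x\to0$, the function $A$ tends to an odd function of $y$. By
(\ref{real}), it has opposite constant signs on the quadrants $x,y>0$ and
$x>0>y$. Its order along $y=0$ is therefore odd. This order is a multiple of
$e(n_y)$, so $c=e(n_y)m(n_y)$ is odd.
\end{proof}

Fix a direction $n$ and an adapted triangle, and attach to $T$ the curve
$D_n=\{u=0,\ s\in\CC^*\}$. The function $A$ is regular on $T\cup D_n$, and
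equals $h+h^{-1}$ on $D_n$. On this curve, $A$ has $2m$ simple zeros and
$A^2-4$ has $2m$ double zeros. To study these points, let $\lambda$ be a root
of $\lambda^2-A\lambda+1$ and put
$$\nu=C-\lambda^{-1}B,\qquad\bar\nu=C-\lambda B,\qquad\text{so that}\quad
\nu\bar\nu=-A^2.$$
Where $u=0$ and $\lambda=h$, the function $u^e\nu$ restricts to
$(h-h^{-1})B^\circ$.

\begin{lemma}\label{local}
Let $q$ be a point of $D_n$.
\begin{itemize}
\item[(a)] Suppose $A(q)=0$, and choose $\lambda$ near $q$ so that
$\lambda=h$ on $D_n$. Then the order $r_q$ of $P$ at $q$ is $0$, $1$ or $2$,
and $\nu$ is a unit times $u^{-e}A^{r_q}$ near $q$.
\item[(b)] Suppose $A(q)=\pm2$. Then the divisor of $A\mp2$ near $q$ is the
sum of two smooth branches, on which $B\mp C$ equals $2i$ and $-2i$
respectively. Their intersection multiplicity $\kappa_q$ divides $e$, and $P$
has order $e/\kappa_q-1$ at $q$.
\end{itemize}
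\end{lemma}

\begin{proof}
(a) The functions $u,A$ are local coordinates. The germs $u^e\nu$ and
$u^e\bar\nu$ are holomorphic with product $-u^{2e}A^2$, and $u$ does not divide
the first. So $u^e\nu$ is a unit times $A^r$ with $0\leq r\leq2$. Restricting
to $D_n$ gives $r=r_q$.

(b) On the curve $A=\pm2$, Equation (\ref{cubic}) reads $(B\mp C)^2=-4$. The
number $s(q)$ has a rational $m$-th power, so it lies in a Kummer extension of
$\QQ(e^{2\pi i/m})$ of degree dividing $m$. Since $m$ is odd, this extension
does not contain $i$. Some automorphism of $\overline\QQ$ therefore fixes $q$
and sends $i$ to $-i$. It permutes the components through $q$ of the curve
$A=\pm2$, so both values of $B\mp C$ occur on them. The divisor of $A\mp2$
meets $D_n$ with multiplicity $2$ at $q$, and the first assertion follows.

By the Morse lemma with a parameter, there are local coordinates $(u,v)$ in
which $A^2-4=v^2-a(u)$, and $a$ has order $2\kappa_q$. Pass to the double cover
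$\sigma^2=A^2-4$, which is the normal surface germ $(v+\sigma)(v-\sigma)=a(u)$,
and take $\lambda=(A+\sigma)/2$. The divisor of $u$ is $D^++D^-$, where
$\sigma=\pm v$ on $D^\pm$. We choose the sign of $v$ so that $\lambda=h$ on
$D^+$. Then $\nu$ has order $-e$ along $D^+$, and by symmetry $\bar\nu$ has
order $-e$ along $D^-$. Both are holomorphic off $u=0$, and $\nu\bar\nu$ is a
unit. So $u^e\nu$ has divisor $2eD^-$. The divisor of $v+\sigma$ is
$2\kappa_qD^-$, hence $(u^e\nu)^{\kappa_q}/(v+\sigma)^e$ is a unit. Restricting
to $D^+$ gives $\kappa_q(1+\ord_qP)=e$.
\end{proof}

Let $\overline T$ be a smooth projective toric compactification of $T$ whose
fan refines the normal fans of the Newton polygons of $kX,kY,kZ$. Its boundary
consists of finitely many curves $D_n$, including all those with $\beta(n)>0$,
and of finitely many \emph{corners}.

\begin{lemma}\label{conic}
The greatest common divisor of $A,B,C$ in $\CC[T]$ is $K$.
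\end{lemma}

\begin{proof}
Call it $G$. It is a multiple of $K$, and it divides every $t_\rho$ by
(\ref{edge}). Suppose $G$ vanishes to order at least $2$ at a point of $T$. Let
$j\geq2$ be the least order of $A,B,C$ there, say that of $C$. The right side
of (\ref{jacobian}) has order $j$ and the left side has order at least $2j-2$,
so $j=2$. But then the quadratic parts of $A$ and $B$ are multiples of that of
$G$, and the left side has order at least $3$. This is a contradiction, so the
divisor of $G$ in $T$ is reduced and smooth.

Its closure in $\overline T$ avoids the corners. Near a point of $D_n$ it lies
in the curve $t_{\delta(n)}=0$, which is smooth there. So the components of
the closure are disjoint. If $G$ had an irreducible factor other than $K$,
with Newton polygon $\Delta'$, two of these components would have intersection
number $V(\Delta,\Delta')>0$.
\end{proof}

For every direction $n$, define two nonnegative numbers by sums over the
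points $q\in D_n$ of Lemma \ref{local}:
$$\gamma(n)=\frac1c\sum_{A(q)=0}r_qe,\qquad
\theta(n)=\frac1c\sum_{A(q)=\pm2}(e-\kappa_q).$$
Both vanish when $\beta(n)=0$.

\begin{proposition}\label{lower}
One has $\ \sum_n\bigl(\gamma(n)+2\theta(n)\bigr)\geq6\ $ and
$\ \sum_n\theta(n)\geq2-2/c$.
\end{proposition}

\begin{proof}
Let $S$ be the affine surface (\ref{cubic}) with its node at the origin blown
up, and let $\Gamma$ be the exceptional $(-2)$-curve. The solution defines a
dominant rational map $f$ from $T$ to $S$, of some degree $d$. We shall pull
back the intersection form of $S$ and take its trace.

\smallskip\noindent\emph{Classes on $S$.}
We identify the copies of $S$ attached to the various Farey triangles by means
of the Vieta involutions. Each triangle gives a compactification $\overline S$,
namely the projective cubic with its node blown up. It is a smooth surface of
Picard rank $7$. Its boundary is a triangle of $(-1)$-curves, whose
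intersection matrix is nondegenerate. So $\mathcal V=\Pic(S)\otimes\QQ$ has
dimension $4$, and every $\xi\in\mathcal V$ has a unique extension $\bar\xi$
orthogonal to the boundary curves. The same uniqueness holds after blowing up
points at infinity. Therefore the extensions given by two triangles have the
same pullback to a common blow-up, and $\|\xi\|^2:=-\bar\xi^{\,2}$ does not
depend on the triangle.

For any triangle, $A$ extends to a conic bundle $\overline S\to\PP^1$. One
boundary line $D$ is a bisection, with coordinate $C/B$, and the other two form
the fiber at infinity. The fiber $A=\pm2$ consists of two lines meeting on $D$.
The fiber $A=0$ is a chain $L+\Gamma+L'$, where $L,L'$ are the lines
$C=\pm iB$. For $a\in\{0,2,-2\}$, let $\xi_a$ be the difference of the two
lines in the fiber $A=a$. These differences are orthogonal to the boundary,
and $\xi_0,\xi_2,\xi_{-2},\Gamma$ are mutually orthogonal, with
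$$\|\xi_0\|^2=\|\Gamma\|^2=2,\qquad\|\xi_{\pm2}\|^2=4.$$
So \emph{every} choice of $(A,B,C)$ gives an orthogonal basis
$\xi_0,\xi_2,\xi_{-2}$ of the same space $\Gamma^\perp\subset\mathcal V$.

\smallskip\noindent\emph{Localization.}
Let $\varpi:W\to\overline T$ be a composition of point blow-ups on which $f$
becomes a morphism to each of the finitely many compactifications used below.
The class $f^*\bar\xi$ does not depend on the compactification. Write
$$f^*\bar\xi=\varpi^*\xi^\flat+\sum_{q\in\overline T}\Theta_q(\xi),\qquad
E_q(\xi)=-\Theta_q(\xi)^2\geq0,$$
where $\xi^\flat=\varpi_*f^*\bar\xi$ and $\Theta_q(\xi)$ is supported on
$\varpi^{-1}(q)$. Then $E_q$ is a quadratic form on $\mathcal V$, and
\begin{equation}\label{energy}
d\,\|\xi\|^2=\sum_qE_q(\xi)-(\xi^\flat)^2.
\end{equation}
Neither $\xi^\flat$ nor $E_q$ depends on $W$. Note that $E_q(\xi)=0$ if
$f^*\bar\xi$ has degree $0$ on all the curves of $\varpi^{-1}(q)$.

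Complex conjugation exchanges the two lines of each $\xi_a$. It commutes with
$f$, and acts trivially on $\Pic(\overline T)$, which is generated by the
boundary curves. Hence $\xi^\flat=0$ on $\Gamma^\perp$. Let $\chi_q$ be the
trace of $E_q$ on $\Gamma^\perp$, relative to $\|\cdot\|^2$. By (\ref{energy}),
\begin{equation}\label{trace}
3d=\sum_q\chi_q.
\end{equation}

If $q\in T$, then $f$ maps $\varpi^{-1}(q)$ to a point or into $\Gamma$, so
$\chi_q=0$. Near a corner $q$, the functions $kX,kY,kZ$ are monomials times
units. By (\ref{tropical}) and (\ref{det}) we can name them $A,B,C$ so that
$1/C$, $A/C$, $B/C$ are regular and vanish at $q$. Then $f$ is regular at $q$,
and again $\chi_q=0$.

For $q\in D_n$, we use a triangle adapted to $n$. Since $A$ is regular at $q$,
the map $f$ sends $\varpi^{-1}(q)$ into the fiber $A=A(q)$. Thus $\chi_q=0$
unless $a=A(q)$ belongs to $\{0,\pm2\}$, in which case
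$\chi_q=E_q(\xi_a)/\|\xi_a\|^2$.

\smallskip\noindent\emph{The case $A(q)=0$.}
Write $r=r_q$. The root $\lambda$ of Lemma \ref{local}(a) is a holomorphic
function of $A$, so $\nu$ is meromorphic near the fiber $A=0$ of
$\overline S$. There $D$ splits into two sections $\Sigma,\Sigma'$. With
suitable labels, the curves $\Sigma,L,\Gamma,L',\Sigma'$ form a chain, along
which the orders of $(A,\,\nu/A)$ are
$$(0,-1),\quad(1,-1),\quad(1,0),\quad(1,1),\quad(0,1).$$
Consequently, if a valuation centered on this fiber takes the values $(j,l)$
on $(A,\,\nu/A)$, then $L-L'$ has order $\max(-j,\min(j,-l))$ and $\Gamma$ has
order $\max(0,j-|l|)$.

Consider a divisorial valuation over $q$, normalized by $\ord u=1$, and put
$j=\ord A$. By Lemma \ref{local}(a) we have $l=(r-1)j-e$. Since $0\leq r\leq2$,
the orders of $L-L'$ and $\Gamma$ are
$$\varphi_1(j)=(1-r)j+\min(rj,e),\qquad
\varphi_2(j)=\max\bigl(0,\,j-|(r-1)j-e|\bigr).$$
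For a divisor whose orders are given by such a piecewise linear function
$\varphi$, the exceptional part $\Theta$ satisfies
$$-\Theta^2=\int_0^\infty\bigl(\varphi'(j)-\varphi'(\infty)\bigr)^2\,dj.$$
(Indeed, affine functions correspond to divisors pulled back from the
$(u,A)$-plane, and $\min(aj,b)$ corresponds to the ideal $(A^a,u^b)$. The
mixed multiplicity of $(A^a,u^b)$ and $(A^{a'},u^{b'})$ is $\min(ab',a'b)$, so
the formula follows by bilinearity.) For each of $r=0,1,2$, both $\varphi_1$
and $\varphi_2$ give the value $re$. Hence
\begin{equation}\label{zero}
\chi_q=r_qe/2,\qquad E_q(\Gamma)=r_qe.
\end{equation}

\smallskip\noindent\emph{The case $A(q)=\pm2$.}
Let $L_1,L_2$ be the lines of this fiber; they meet transversally at a point
$o\in D$. By Lemma \ref{local}(b), the two branches
$\mathfrak b_1,\mathfrak b_2$ at $q$ are sent into different lines. Near
$\varpi^{-1}(q)$ we therefore have
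$$f^*L_1=\varpi^*\mathfrak b_1+\Theta,\qquad
f^*L_2=\varpi^*\mathfrak b_2-\Theta$$
for some exceptional divisor $\Theta$, and $\chi_q=-(2\Theta)^2/4=-\Theta^2$.
In this neighborhood, the two divisors meet only inside the compact set
$\varpi^{-1}(q)$, with intersection number $\kappa_q-\Theta^2$. By the
projection formula, this is also the number of preimages near
$\varpi^{-1}(q)$, counted with multiplicity, of a point $o'$ close to $o$.

Choose $o'\in D$ distinct from $o$. Its preimages lie neither over $q$ nor
over $T$, so they lie on $D_n$. The map $D_n\to D$ is given by $C/B=h(s)$, and
is a local isomorphism. There is thus one preimage near $q$. Its multiplicity
is $e$, because the local equation $1/B$ of $D$ pulls back there to a unit
times $u^e$. Hence
\begin{equation}\label{two}
\chi_q=e-\kappa_q.
\end{equation}
Counting in the same way all the preimages in $D_n$ of a general point of $D$,
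we also find $d\geq em=c$.

\smallskip\noindent\emph{Conclusion.}
By (\ref{trace}), (\ref{zero}) and (\ref{two}), we have
$6d=c\sum_n(\gamma(n)+2\theta(n))$, which gives the first inequality. Each
$D_n$ is sent to infinity, so Lemma \ref{conic} shows that $\Gamma^\flat$ is
the closure of the conic $K=0$. Thus $(\Gamma^\flat)^2=V(\Delta,\Delta)=4$.
Now (\ref{energy}) and (\ref{zero}) give $2d\geq c\sum_n\gamma(n)-4$. It
follows that $c\sum_n\theta(n)\geq2d-2\geq2c-2$.
\end{proof}

\section{The list is complete}\label{classification}

We first combine the local information of Lemma \ref{local}. For every
direction,
$$\beta(n)=\frac{e\deg P}{c}\ \geq\ \gamma(n)+
\frac1c\sum_{A(q)=\pm2}\frac{e}{\kappa_q}\,(e-\kappa_q).$$
By Lemma \ref{odd}, each $e/\kappa_q$ is an odd integer, so it is at least $3$
unless $e-\kappa_q=0$. Also, the $2m$ numbers $\kappa_q$ have sum
$c\,(2-\theta(n))$, so the Cauchy--Schwarz inequality gives
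$\sum e^2/\kappa_q\geq4c/(2-\theta(n))$. We obtain
\begin{equation}\label{bend}
\beta(n)\geq\gamma(n)+3\theta(n),\qquad
\beta(n)\geq\gamma(n)+\frac4{2-\theta(n)}-2.
\end{equation}

\begin{proposition}\label{monomial}
There is a direction $n$ such that $t_{\delta(n)}/K$ is a monomial.
\end{proposition}

\begin{proof}
Suppose not. By (\ref{real}), each $t_{\delta(n)}/K$ has constant sign on each
real quadrant. This is also the sign, on that quadrant, of the term at any
vertex of its Newton polygon. So the vertices are all congruent modulo
$2\Lambda$, and the polygon contains a segment $I$ of lattice length $2$. Since
$V(\Delta,\Delta)=4$ and $V(\Delta,I)\geq4$, Equation (\ref{area}) gives
\begin{equation}\label{twelve}
c\,M(\delta(n))\geq12\qquad\text{for all }n.
\end{equation}
If $c=1$, then $\beta(n_x)\geq2$ by (\ref{conicfaces}), and (\ref{twelve})
contradicts Proposition \ref{upper}. So $c\geq3$.

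Let $n_*$ be a direction maximizing $\beta$. Write $\beta_*=\beta(n_*)$,
$M_*=M(\delta(n_*))$ and $\mathcal B=\sum_n\beta(n)$. By (\ref{bend}) and
Proposition \ref{lower}, we have $\mathcal B\geq8-2/c$. The slopes $\delta(n)$
are distinct, so $M_*\geq\mathcal B-\beta_*$, and Proposition \ref{upper}
yields
\begin{equation}\label{quadratic}
\beta_*(8-2/c-\beta_*)\leq\beta_*M_*\leq\pi^2.
\end{equation}

We claim that $\beta_*>5$. If $c=3$, Proposition \ref{lower} provides a
direction with $\theta(n)>0$. It has $e=3$, $m=1$ and some $\kappa_q=1$, so
$\beta_*\geq2$. The left side of (\ref{quadratic}) exceeds $10$ for
$2\leq\beta_*\leq5$, which proves the claim in this case.

Suppose $c\geq5$. By the Motzkin--Straus theorem \cite{ms}, if a graph has no
four mutually adjacent vertices, and its vertices carry nonnegative weights of
sum $\mathcal B$, then the products of weights along its edges have sum at
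most $\mathcal B^2/3$. No four slopes are mutual neighbors. Summing over
unordered pairs of distinct directions, we therefore get
\begin{align*}
\det M&=\sum_{\{n,n'\}}\beta(n)\beta(n')\langle\delta(n),\delta(n')\rangle^2\\
&\geq4\sum_{\{n,n'\}}\beta(n)\beta(n')-\mathcal B^2
\ =\ \mathcal B^2-2\sum_n\beta(n)^2\ \geq\ \mathcal B(\mathcal B-2\beta_*).
\end{align*}
As $\mathcal B\geq7.6$ and $\det M<30.3$, this forces $\beta_*>1.8$. The left
side of (\ref{quadratic}) now exceeds $10$ for $1.8\leq\beta_*\leq5$. The claim
is proved, and (\ref{quadratic}) gives $M_*<2$.

Let $\gamma'$ and $\theta'$ be the sums of $\gamma(n)$ and $\theta(n)$ over
$n\neq n_*$, and put
$$\varepsilon=2-\theta(n_*)>0,\qquad\eta=7M_*/18<1.$$
We have the four inequalities
$$\gamma'+3\theta'\leq M_*,\qquad\gamma'\geq4/c,\qquad
\theta'\geq\varepsilon-2/c,\qquad M_*+2/c\leq3\eta.$$
The first follows from (\ref{bend}). The second follows from
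(\ref{conicfaces}), since at least two of $n_x,n_y,n_z$ differ from $n_*$. The
third is Proposition \ref{lower}, and the fourth is (\ref{twelve}). Together
they give
$$3\varepsilon\leq3\theta'+6/c\leq M_*+2/c\leq3\eta,\qquad
\gamma'+2\theta'\leq M_*-\theta'\leq3\eta-\varepsilon.$$
By the first inequality of Proposition \ref{lower},
$$\gamma(n_*)\geq6-2\theta(n_*)-(\gamma'+2\theta')\geq2+3\varepsilon-3\eta.$$
Insert this in the second inequality of (\ref{bend}). The function
$4/\varepsilon+3\varepsilon$ decreases on $(0,1]$ and $\varepsilon\leq\eta$, so
$$\beta_*\geq\frac4\varepsilon+3\varepsilon-3\eta\geq\frac4\eta.$$
Hence $\beta_*M_*\geq72/7>\pi^2$, which contradicts (\ref{quadratic}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be as in Proposition \ref{monomial}. It is normal to an edge of a
translate of $\Delta$, so after a cyclic permutation of the variables,
$n=n_x$. The functions $t_{\delta(n)}$ and $K$ restrict on $D_n$ to
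$h+h^{-1}$ and $s+s^{-1}$. Their ratio, being a monomial, must be $\pm1$. Thus
$t_{\delta(n)}/k=\pm x$, and by Proposition \ref{unit} the solution is
equivalent to some $\sol^x_N$. Note that $\sol^x_1,\sol^y_1,\sol^z_1$ are
permutations of $(x,y,z)$.

The number $e(n)$ is the greatest common divisor of the $w_\rho(n)$, so it
depends only on the equivalence class. For $\sol^x_N$, the function $K=kx$ is
one of the $t_\rho$. It has simple poles along $y=0$ and $z=0$, so
$e(n_y)=e(n_z)=1$. It has order $0$ along $x=0$, so its slope is $\delta(n_x)$.
Its neighbor $kzF_N$ has a pole of order $N$ there, so $e(n_x)=N$. The triple
$(e(n_x),e(n_y),e(n_z))$ therefore separates the solutions in the list.

The face polynomial of $kzF_N$ in the direction $n_x$ is a monomial times
$$P=(s^2+1)(s^2-1)^{N-1}.$$
If $N\geq3$, Lemma \ref{direction} shows that the face polynomial of $t_\rho/K$
vanishes at $s=1$ for every $\rho\neq\delta(n_x)$. So in every solution
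equivalent to $\sol^x_N$, at least two entries have coefficients of both signs.
The same goes for $\sol^y_N$ and $\sol^z_N$. In the class of $(x,y,z)$, every
entry is a Markoff polynomial up to sign, and its coefficients have one sign
by \cite[Theorem 1]{gueritaud}.
\end{proof}

\section{Other fields of coefficients}\label{fields}

Theorem \ref{main} fails over any field containing $i$. In the notation of
Section \ref{pell}, the element $\nu=i\mu^N$ then satisfies $\nu\bar\nu=-1$ for
every \emph{even} $N$. For instance, $N=0$ gives the solution $(x,ix,0)$.

Apart from the fact that $\QQ$ is a subfield of $\RR$, we used rationality only
in Lemma \ref{local}(b), to know that the two branches are sent into different
lines. The proof of Theorem \ref{main} is therefore valid over every field
$\mathbb F\subset\RR$ such that $i\notin\mathbb F(\zeta)$ for all roots of unity
$\zeta$ of odd order. We conjecture that the theorem holds over $\RR$ itself.
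To prove this along the same lines, one would have to treat the nonreal points
$q$ with $A(q)=\pm2$ near which the curve $A=A(q)$ is sent into a single line.

\begin{thebibliography}{99}

\bibitem{abboud} M. Abboud, \emph{A dynamical characterisation of smooth cubic
affine surfaces of Markov type}, arXiv:2512.10455.

\bibitem{baragar} A. Baragar, \emph{The Markoff--Hurwitz equations over number
fields}, Rocky Mountain J. Math. \textbf{35} (2005), no.~3.

\bibitem{bgs} J. Bourgain, A. Gamburd, P. Sarnak, \emph{Markoff triples and
strong approximation}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016),
131--135.

\bibitem{bowditch} B. H. Bowditch, \emph{Markoff triples and quasifuchsian
groups}, Proc. London Math. Soc. (3) \textbf{77} (1998), 697--736.

\bibitem{ckv} R. Concei\c{c}\~ao, R. Kelly, S. VanFossen, \emph{The Markoff
equation over polynomial rings}, arXiv:2003.05584.

\bibitem{dalinger} M. Dalinger, \emph{Markov polynomials and Cohn matrices},
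arXiv:2612.09660.

\bibitem{evans} S. J. Evans, \emph{Saturation of Markov polynomials},
arXiv:2604.18333.

\bibitem{evw} S. J. Evans, A. P. Veselov, B. Winn, \emph{Arithmetic and
geometry of Markov polynomials}, Arnold Math. J. (2026); numbering as in
arXiv:2501.14882.

\bibitem{gueritaud} F. Gu\'eritaud, \emph{Formal Markoff maps are positive},
arXiv:math/0605735.

\bibitem{lutz} W. Lutz, \emph{Mirrors to del Pezzo surfaces and the
classification of $T$-polygons}, arXiv:2112.08246.

\bibitem{ms} T. S. Motzkin, E. G. Straus, \emph{Maxima for graphs and a new
proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

\bibitem{propp} J. Propp, \emph{The combinatorics of frieze patterns and
Markoff numbers}, Integers \textbf{20} (2020), A12.

\bibitem{schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski
theory}, 2nd ed., Cambridge University Press, 2014.

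\bibitem{silverman} J. H. Silverman, \emph{The Markoff equation
$X^2+Y^2+Z^2=aXYZ$ over quadratic imaginary fields}, J. Number Theory
\textbf{35} (1990), 72--104.

\end{thebibliography}

\end{document}
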